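\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Bud}{\textup{\textsc{BudSch}}}
\newcommand{\Ad}{\textup{\textsc{AdSch}}}

\title{The Exact Cost of Locating All Targets in Weighted Ray Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted ray search, each of $m$ concurrent rays may hide a weighted target, and a searcher must collect a prescribed total weight. Angelopoulos and Panagiotou gave a strategy whose competitive ratio is optimal on the instances whose optimal solution visits $s$ targets, simultaneously for all $s<m$. For $s=m$ they left a gap between $2$ and $3+2e\approx 8.44$.

We close this gap. Among the strategies that are optimal for all $s<m$, the best ratio for $s=m$ is exactly $677/223\approx 3.036$ for every $m\ge3$, and exactly $3$ for $m=2$. We also determine the trade-off between the cases $s=m-1$ and $s=m$. It shows that the best ratio for $s=m$, over all strategies of finite competitive ratio, is $25/9$.
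\end{abstract}

\section{Introduction}

Consider $m\ge2$ infinite rays with a common origin. Ray $i$ hides a target of weight $w_i\ge0$ at distance $d_i\in[1,\infty]$, where $d_i=\infty$ stands for an empty ray. A searcher starts at the origin and must locate targets of total weight at least $W>0$. These data form an \emph{instance} $I$, which we assume has a solution of finite cost.

A deterministic \emph{strategy} $\Sigma$ makes a sequence of excursions from the origin. In each one it chooses a ray and a depth, and turns back on reaching that depth or the target. Its choices may depend on $W$ and on the distances and weights of the targets found so far. Its cost $c(\Sigma,I)$ is the distance travelled until weight $W$ has been collected.

With full information, the cost of visiting a set $S$ of targets is
\[
d_S=2\sum_{i\in S}d_i-\max_{i\in S}d_i .
\]
Let $\opt(I)$ be the minimum of $d_S$ over the sets of weight at least $W$, and let $s_I$ be the largest size of a set attaining it. We measure a strategy by the ratios
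\[
\rho_s(\Sigma)=\sup\Big\{\frac{c(\Sigma,I)}{\opt(I)}:\ s_I=s\Big\},\qquad 1\le s\le m .
\]
The largest of them is the \emph{competitive ratio} of $\Sigma$.

Angelopoulos and Panagiotou~\cite{AP} introduced this problem as a model for dividing effort among tasks of unknown length and value. Put
\[
\phi(q)=1+2h(q),\qquad h(q)=\frac{(q+1)^{q+1}}{q^q}.
\]
By~\cite[Theorem 3]{AP}, every strategy has $\rho_s\ge\phi(m-s)$ for $s<m$, and their strategy \Ad{} meets all these bounds at once. We call a strategy with this property \emph{simultaneously optimal}. For $s=m$, the same theorem gives $\rho_m(\Ad)\le3+2e$ and a general lower bound of $2$. We are not aware of any later improvement of these bounds.

\subsection{Contribution}

Since $\phi(q)\to3$ as $q\to0$, the natural guess for the missing value is $3$. This guess is correct only for two rays. Define
\[
R_2=3,\qquad R_m=\frac{677}{223}=3+\frac{8}{223}\quad(m\ge3).
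\]
We give a strategy, called \textsc{BudgetSearch} (\Bud), with the following guarantee.

\begin{theorem}\label{thm:upper}
For every $m\ge2$, we have $\rho_s(\Bud)\le\phi(m-s)$ for all $s<m$, and $\rho_m(\Bud)\le R_m$.
\end{theorem}

Always $s_I\ge\lceil W/\max_i w_i\rceil$, so $R_m$ also replaces $3+2e$ in~\cite[Theorem 2]{AP}, which uses that parameter. Our second result shows that no entry in Theorem~\ref{thm:upper} can be lowered while keeping the others.

\begin{theorem}\label{thm:lower}
Every strategy has $\rho_s\ge\phi(m-s)$ for $s<m$, and every simultaneously optimal strategy has $\rho_m\ge R_m$. For $m\ge3$, the latter bound holds as soon as $\rho_{m-2}\le\phi(2)=29/2$.
\end{theorem}

The first assertion is the one from~\cite{AP}. The second needs some hypothesis on the strategy: following each ray until its target appears gives $\rho_m\le2$, although with an infinite competitive ratio. We therefore also ask how small $\rho_m$ can be when optimality is given up. For $b>1$ let
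\[
f(b)=1+\frac{2b^2}{b-1},\qquad g(b)=1+\frac{2b^2}{(b-1)(b+2)} .
\]

\begin{theorem}\label{thm:tradeoff}
Let $m\ge2$. For every $b\in[2,4]$ there is a strategy of finite competitive ratio with $\rho_{m-1}\le f(b)$ and $\rho_m\le g(b)$. Conversely, every strategy with $\rho_{m-1}<\infty$ satisfies $\rho_{m-1}\ge f(b)$ and $\rho_m\ge g(b)$ for some $b\in[2,4]$. In particular, the minimum of $\rho_m$ over the strategies of finite competitive ratio is $g(4)=25/9$.
\end{theorem}

\subsection{Techniques and analysis}

We keep two ideas from~\cite{AP}. The rays are visited cyclically, with depths that grow by the factor $n/(n-1)$ while $n$ rays remain. Also, the analysis bounds the cost of locating an arbitrary unknown set of targets, which~\cite{AP} calls \emph{subset search}.

The new ingredient is that \Bud{} uses the \emph{distance} of each discovered target. When a target appears early in an excursion, the time saved is spent on deeper excursions later. As a side effect, the rays explored before the discovery become shallow relative to the new scale. The main work is to show that each discovered target pays for the total shortfall it causes.

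For the lower bound we show that an optimal strategy on three rays must approach one specific configuration, from which an adversary forces $677/223$. The convergence is proved with a product potential of the kind used by Kupavskii and Welzl~\cite{KW}.

\subsection{Further related work}

The optimal ratio for one target is $9$ on two rays~\cite{BN} and $\phi(m-1)$ on $m$ rays~\cite{Gal,BCR}; see~\cite{AG} for background. Searching for a known number of unweighted targets was studied in~\cite{ALP}. Angelopoulos, D\"urr and Jin~\cite{ADJ} compare the optimal strategies on the line by a secondary measure. Theorems~\ref{thm:upper} and~\ref{thm:lower} answer a question of the same type, with $\rho_m$ as the secondary measure.

\section{Notation and preliminaries}

We identify each target with its ray. A ray is \emph{active} until its target is found. An excursion is a \emph{success} if it finds a target, and a \emph{failure} otherwise.

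For $n\ge2$ write $u_n=1-1/n$, so that $h(n-1)=n\,u_n^{-(n-1)}$. We use the standard facts that $u_n^n<1/e<u_n^{n-1}$ and that $u_n^{n-1}$ decreases with $n$. We also use that the logarithmic mean $1/\ln(1+1/x)$ of $x$ and $x+1$ lies between their geometric and arithmetic means. Finally, we fix the constants
\[
\omega=\frac{454}{223}=R_3-1,\qquad \theta=1-\frac1\omega=\frac{231}{454}=0.50881\ldots
\]

\section{The strategy and the overall approach}\label{sec:strategy}

The strategy keeps the active rays in a queue and maintains a number $C$, the \emph{budget}. Let $n$ be the current number of active rays.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Strategy \Bud.} Start with $C=m$. Stop as soon as weight $W$ has been collected.
\begin{enumerate}
\item If $n=1$, follow the remaining ray until its target is found.
\item If $n\ge2$, explore the front ray up to the \emph{planned depth} $y=C/(n-1)$.
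\begin{enumerate}
\item On a failure, move the ray to the back of the queue and replace $C$ by $C+y$.
\item On a success at distance $a$, delete the ray. If $n\ge3$ before the deletion, replace $C$ by $C-\delta$, where
\[
\delta=\max\{a,\ u_n^n\,y\}\quad\text{if } n\ge4,\qquad \delta=a-C/4\quad\text{if } n=3 .
\]
\end{enumerate}
\item Repeat.
\end{enumerate}}}
\end{center}

To see where the rule for $n=3$ comes from, take three rays explored to depths $4,6,9$, with budget $27$. Suppose that a target turns up just beyond depth $4$. The next excursion goes along the second ray, to some depth $y\ge9$. If the other two targets lie just beyond $9$ and $y$, the resulting ratio is $3+2/(26+y)$, so $y$ should be large. On the other hand, a single heavy target just beyond $9$ limits $y$ to $119/4$. Our strategy takes this value, whereas \Ad{} takes $y=18$.

The following is our main technical lemma. It is proved in Section~\ref{sec:analysis}.

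\begin{lemma}\label{lem:main}
Let $S\ne\emptyset$ be a set of targets at finite distance. Put $q=m-|S|$ and $M=\max_{i\in S}d_i$. Let $c$ be the distance that \Bud{} travels, when run without its stopping rule, until it has found all of $S$. Then
\[
c\le R_m\,d_S\quad\text{if } q=0,\qquad\quad c\le\phi(q)\,M+\tfrac{15}{2}\,(d_S-M)\quad\text{if } q\ge1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
As in~\cite[Lemma 4]{AP}, take for $S$ an optimal set of size $s_I$. The strategy stops at the latest when it has found $S$. Since $\phi(q)\ge9>15/2$ for $q\ge1$, Lemma~\ref{lem:main} gives the claim.
\end{proof}

\section{The competitive ratio of \Bud}\label{sec:analysis}

We start with two estimates. The first is a variant of~\cite[Lemma 7]{AP}.

\begin{lemma}\label{lem:h}
For all integers $q\ge1$, we have $e\le h(q+1)-h(q)\le11/4$ and $h(q)\le e(q+\frac12)$.
\end{lemma}

\begin{proof}
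We have $h''(x)=h(x)\big(\ln^2(1+\frac1x)-\frac1{x(x+1)}\big)\le0$, so $h$ is concave. Moreover $h(x)=e(x+\frac12)+o(1)$ as $x\to\infty$. Hence $h$ lies below this asymptote and has slope at least $e$. The largest increment is $h(2)-h(1)=11/4$.
\end{proof}

\begin{lemma}\label{lem:num}
For integers $n\ge4$ and $k\ge0$, let $H=h(n-1)$ and
\[
F_n(k)=H\,u_n^k-(H-1)\,u_{n-1}^k-1 .
\]
Then $F_n(k)\le2/3$. If $n\ge6$ or $k\le n-3$, then $F_n(k)\le\theta$.
\end{lemma}

\begin{proof}
Since $u_{n-1}/u_n=1-1/(n-1)^2$, Bernoulli's inequality gives
\[
F_n(k)+1\le u_n^k\Big(1+\frac{(H-1)k}{(n-1)^2}\Big).
\]
Put $z=k\ln(1/u_n)$, so that $k\le(n-\frac12)z$. By Lemma~\ref{lem:h}, the right side is at most $e^{-z}(1+\tau z)\le\tau e^{1/\tau-1}$ whenever
\[
\tau\ \ge\ \tau_n:=\Big(e+\frac{e/2-1}{n-1}\Big)\frac{n-1/2}{n-1}.
\]
The sequence $\tau_n$ decreases, with $\tau_4<10/3$ and $\tau_{11}<2.9$. Taking $\tau=10/3$ gives $F_n(k)+1\le\frac{10}3e^{-0.7}<\frac53$ for all $n\ge4$. Taking $\tau=2.9$ gives $F_n(k)+1<1.507<1+\theta$ for $n\ge11$.

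For $n=4,5$, the relevant values are $F_n(0)=0$ and
\[
F_4(1)=\tfrac{37}{81},\qquad F_5(1)=0.360\ldots,\qquad F_5(2)=\tfrac{2083}{4096}=0.50854\ldots,
\]
all below $\theta$. For $6\le n\le10$, observe that the difference
\begin{equation}\label{eq:diff}
F_n(k+1)-F_n(k)=u_n^k\Big(\frac{H-1}{n-1}\Big(\frac{u_{n-1}}{u_n}\Big)^k-\frac Hn\Big)
\end{equation}
changes sign once, from positive to negative. The following rounded values therefore identify the maximum of $F_n$, which is below $\theta$ in each case.
\[
\begin{array}{c|ccccc}
n&6&7&8&9&10\\
k&3&4&5&5&6\\\hline
F_n(k-1)&0.4529&0.4795&0.4852&0.4663&0.4728\\
F_n(k)&0.5079&0.4976&0.4862&0.4832&0.4785\\
F_n(k+1)&0.4943&0.4748&0.4605&0.4758&0.4667
\end{array}
\]
\end{proof}

We now fix the notation for a run. To avoid boundary cases, imagine that the run is preceded by infinitely many failures, in cyclic order, of depths $\ldots,u_m^2,u_m,1$. They follow rule 2(a), their depths sum to the initial budget $m$, and counting them only increases the cost.

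Every ray $r$ then has a latest failure. Its depth $x_r$ satisfies $x_r\le d_r$. At a moment when the searcher is at the origin, let
\begin{itemize}
\item $U$ be the total depth of all failures so far,
\item $Z$ be the total distance of the targets found so far,
\item $X$ be the sum of $x_r$ over the active rays.
\end{itemize}
The distance travelled is at most $2T$, where $T=U+Z$. For a found target $j$, let $n_j,y_j,\delta_j$ be the values of $n,y,\delta$ at its discovery. While $n\ge2$, the rules give
\begin{equation}\label{eq:ledger}
U=C+\sum_j\delta_j,\qquad T=C+G,\quad\text{where}\quad G=\sum_j(d_j+\delta_j).
\end{equation}

Right after a failure of depth $x$ we have $C=nx$. The planned depth never decreases: a failure divides it by $u_n$, and after a success with $n\ge3$ it is at least $(C-y)/(n-2)=y$.

We call a success \emph{regular} if $n_j\ge4$, and then write $\alpha_j=u_{n_j}^{n_j}\,y_j$. Thus $\alpha_j\le\delta_j\le y_j$ and $\alpha_j<y_j/e$. The success with $n_j=3$ is denoted by $j^*$. If the budget just before it is $C^*$, the next planned depth is
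\begin{equation}\label{eq:star}
y^*=\tfrac54C^*-d_{j^*}\ \ge\ \tfrac32\,y_{j^*}.
\end{equation}

The proof has three steps. Lemma~\ref{lem:return} bounds the time until the searcher returns to a ray. Lemma~\ref{lem:nominal} bounds from below the depths to which the rays have been explored. Lemma~\ref{lem:waste} then bounds the total depth of the failures.

\begin{lemma}\label{lem:return}
Suppose that a failure of depth $x$ occurs on ray $r$ with $N$ rays active, and let $G_0$ be the value of $G$ at that time. When the next excursion on $r$ starts, $T\le G_0+h(N-1)\,x$.
\end{lemma}

\begin{proof}
Let $k$ be the number of rays ahead of $r$ in the queue. Consider the quantity $T+C(u_n^{-k}-1)$, read as $T$ when $k=0$. Right after the failure it equals $G_0+h(N-1)x$. It suffices to show that it does not increase while $k\ge1$.

A failure changes neither $T-C$ nor $Cu_n^{-k}$. For a success at distance $a\le y$, the claim is immediate if $k=1$, because $C(u_n^{-1}-1)=y$. For $2\le k\le n-1$ we need
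\begin{equation}\label{eq:return}
a+(C-\delta)\big(u_{n-1}^{-(k-1)}-1\big)\ \le\ C\big(u_n^{-k}-1\big)=y\sum_{i=0}^{k-1}u_n^{-i}.
\end{equation}
If $n=3$, both sides equal $5C/4$.

If $n\ge4$, then $\delta\ge a$, so we may replace $\delta$ by $a$. The left side is then affine in $a$, and it is enough to check $a=0$ and $a=y$. From $u_n^{n-1}\le u_{n-1}^{n-2}$ and $u_{n-1}<u_n$ we get
\[
u_{n-1}^{-i}\le u_n^{-(i+1)}\qquad(0\le i\le n-2).
\]
For $a=0$, inequality~\eqref{eq:return} is the case $i=k-1$. For $a=y$, its left side equals $y\big(1+\sum_{i=0}^{k-2}u_{n-1}^{-i}\big)$, and we compare term by term.
\end{proof}

Next, define the \emph{nominal depth} of an active ray $r$ with $i$ rays behind it in the queue as
\[
\nu_r=\frac Cn\,u_n^i .
\]
A failure on $r$ sets $\nu_r=x_r$, and a failure on another ray leaves $\nu_r$ unchanged. A regular success on another ray changes $\nu_r$ by
\[
\xi_i=\frac{C-\delta}{n-1}\,u_{n-1}^i-\frac Cn\,u_n^i ,
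\]
where $C$ and $n$ are the values before the success. When a target $j$ is found in a regular success, the nominal depth of its own ray is $\alpha_j$.

For a regular success $j$ and a set $Q$ of rays, let $\Delta_j(Q)$ be the sum of the positive changes that $j$ causes on the rays of $Q$ that remain active. Let $\Delta_j$ be this sum over all rays that remain active.

\begin{lemma}\label{lem:nominal}
\begin{enumerate}
\item[(a)] Consider a moment with at least three active rays. Let $J$ be a set of found targets and $K$ a set of active rays. Then
\[
\sum_{j\in J}\delta_j+\sum_{r\in K}\nu_r\ \le\ \sum_{j\in J}d_j+\sum_{r\in K}x_r+\sum_{j\ \mathrm{found}}\Delta_j(J\cup K).
\]
\item[(b)] For a regular success $j$ we have $\Delta_j\le\frac23\alpha_j$. Moreover, $\Delta_j(Q)\le\theta\alpha_j$ if $n_j\ge6$, or if at most $n_j-3$ rays of $Q$ remain active after $j$.
\item[(c)] For a regular success $j$ we have $2\delta_j+\frac{15}2\Delta_j\le\min\{7\delta_j,\ e\,y_j\}$.
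\end{enumerate}
\end{lemma}

\begin{proof}
(a) All successes so far are regular. For $r\in K$, the difference $\nu_r-x_r$ is at most the sum of the positive changes that $r$ has received. The same is true of $\alpha_j-x_j$ for $j\in J$. Since $d_j\ge x_j$, it is also true of $\delta_j-d_j=\max\{0,\alpha_j-d_j\}$. Now sum over $J\cup K$.

(b) We drop the index $j$. Each $\xi_i$ decreases with $\delta$, so we may take $\delta=\alpha$. As $C=h(n-1)\,\alpha$, we then have $\xi_i=\alpha\,(F_n(i+1)-F_n(i))$. By~\eqref{eq:diff}, the positive $\xi_i$ come first and are decreasing. So any $k$ of their positive parts sum to at most $\alpha\max_{k'\le k}F_n(k')$, and Lemma~\ref{lem:num} applies.

(c) By (b), the left side is at most $2\delta+5\alpha\le7\delta$. For the second bound, view $2\delta+\frac{15}2\Delta$ as a function of $\delta\in[\alpha,y]$. It is convex, because $\Delta$ is a sum of positive parts of affine functions. At $\delta=\alpha$ it is at most $7\alpha<7y/e<ey$. At $\delta=y$ it equals $2y$, because $(C-y)/(n-1)\le C/n$ makes every $\xi_i$ nonpositive.
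\end{proof}

\begin{corollary}\label{cor:inv}
At a moment with $n\ge3$ active rays, every set $K$ of at most $n-2$ active rays satisfies
\begin{equation}\label{eq:inv}
Z+\sum_{r\in K}x_r\ \ge\ \frac{U-C}{\omega}+\sum_{r\in K}\nu_r .
\end{equation}
Right after a failure of depth $x$, inequality~\eqref{eq:inv} holds for every set $K$ of active rays once $x/8$ is subtracted from the right side.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:nominal}(a) with $J$ the set of all found targets. If $|K|\le n-2$, two rays outside $J\cup K$ have been active throughout. Hence at most $n_j-3$ rays of $J\cup K$ remain active after success $j$, and $\Delta_j(J\cup K)\le\theta\alpha_j\le\theta\delta_j$. By~\eqref{eq:ledger} we have $(1-\theta)\sum_j\delta_j=(U-C)/\omega$, which gives~\eqref{eq:inv}.

For arbitrary $K$, only the successes with $n_j\in\{4,5\}$ can violate the bound $\theta\alpha_j$. Their total excess is at most $2(\frac23-\theta)\,x/e<x/8$.
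\end{proof}

\begin{lemma}\label{lem:waste}
Right after a failure of depth $x$, we have $U\le(R_m-1)(Z+X-x/2)$.
\end{lemma}

\begin{proof}
If $m=2$, no success precedes a failure. So $U=2x$ and $X=3x/2$, and equality holds. Let $m\ge3$, so that $R_m-1=\omega>2$.

\medskip\noindent\emph{Case 1: $n\ge3$ rays are active.}
Here $C=nx$, and the nominal depths sum to $nx(1-u_n^n)$. By Corollary~\ref{cor:inv}, with $K$ the set of all active rays, it suffices that
\[
n(1-u_n^n)-\tfrac58\ \ge\ n/\omega .
\]
For $n=3$ this reads $107/72\ge669/454$, which is true. For $n=4$ the left side is $135/64>2$. For $n\ge5$ it exceeds $n(1-1/e)-5/8>n/2$.

\medskip\noindent\emph{Case 2: this is the first failure with two active rays.}
Then $x=y^*$. Let the preceding failure have depth $x_0$, with $N\ge3$ rays active, and let $U^*$ be the value of $U$ right after it. Since that failure, exactly the first $N-2$ rays of the queue have yielded their targets. Call this set $K$. We now have $U=U^*+y^*$ and $X=x_0+y^*$. As $\omega/2-1=4/223$, the claim becomes
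\begin{equation}\label{eq:goal}
U^*\le\omega(Z+x_0)+\tfrac4{223}\,y^* .
\end{equation}
Apply~\eqref{eq:inv} right after the preceding failure, and use $d_r\ge x_r$ for $r\in K$. This gives
\begin{equation}\label{eq:Z}
\omega Z\ \ge\ U^*-Nx_0+\omega x_0\sum_{i=2}^{N-1}u_N^i .
\end{equation}

Suppose first that $N\ge4$. Then~\eqref{eq:goal} follows provided that
\[
\frac1N\Big(1+\sum_{i=2}^{N-1}u_N^i\Big)=1-u_N^N-\frac{u_N}N\ \ge\ \frac1\omega=0.4911\ldots
\]
The left side equals $127/256>0.496$ for $N=4$ and exceeds $0.51$ for $N=5$. For $N\ge6$ it exceeds $1-1/e-5/36>0.493$.

Now suppose that $N=3$, and put $a=d_{j^*}$ and $\bar a=\max\{a,\frac49x_0\}$. Inequality~\eqref{eq:inv} with the empty set gives $\omega(Z-a)\ge U^*-3x_0$. Together with~\eqref{eq:Z}, this yields $\omega Z\ge U^*-3x_0+\omega\bar a$. Also $y^*\ge\frac{15}4x_0-\bar a$, by~\eqref{eq:star} with $C^*=3x_0$. So the right side of~\eqref{eq:goal} is at least
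\[
U^*-3x_0+\frac{469}{223}\,x_0+\frac{450}{223}\,\bar a\ \ge\ U^*-3x_0+\frac{669}{223}\,x_0=U^* .
\]

\medskip\noindent\emph{Case 3: this is a later failure with two active rays.}
The depths since $j^*$ are $y^*,2y^*,\ldots,x$. With $U^*$ as above, we have $U=U^*-y^*+2x$ and $X=3x/2$. Applying~\eqref{eq:inv} with the empty set just before $j^*$ gives
\[
U^*\le\omega(Z-d_{j^*})+C^*\le\omega Z+y^* .
\]
Hence $U\le\omega Z+2x\le\omega(Z+X-x/2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $L$ be the last target of $S$ to be found. Consider the moment right after the last failure on $L$. Let $x\le d_L$ be its depth and $N\ge2$ the number of active rays. The quantities $U,Z,X,G$ refer to this moment. By monotonicity of the planned depths, $d_j\le y_j\le x$ for all found targets, and $x_r\le x$ for all active rays.

\medskip\noindent\emph{The case $q=0$.}
Every other active ray is visited exactly once more, with success. Thus
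\[
c\le2U+2\sum_r d_r-d_L .
\]
The expression $R_m d_S-(2\sum_r d_r-d_L)$ is nondecreasing in each $d_r$, because $d_S$ has slope at least $1$ in each variable and $R_m\ge2$. Lower $d_r$ to $x_r$ for all active rays. Then $L$ has the largest distance, and both $d_S$ and $2\sum_r d_r-d_L$ become $2(Z+X)-x$. So the expression is at least $(R_m-1)(2(Z+X)-x)$, which is at least $2U$ by Lemma~\ref{lem:waste}. This proves $c\le R_m d_S$.

\medskip\noindent\emph{The case $q\ge1$.}
Let $K$ be the set of active rays in $S\setminus\{L\}$, and let $p=|K|$. Let $J$ be the set of found targets in $S$, and let $\ell$ be the number of found targets outside $S$. Then $N-1=q+p-\ell$. Lemmas~\ref{lem:return} and~\ref{lem:h} give
\[
c\ \le\ 2\big(G+h(N-1)x\big)+d_L\ \le\ \phi(q)\,d_L+2\Big(G+\tfrac{11}4px-e\ell x\Big).
\]
Put $P=\sum_{r\in S\setminus\{L\}}\min\{d_r,d_L\}$. Since $d_S$ is monotone in each distance, $d_S\ge d_L+2P$. We claim that, unless $N=2$ and $p=1$,
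\begin{equation}\label{eq:charge}
G+\tfrac{11}4px-e\ell x\ \le\ \tfrac{15}2P .
\end{equation}
This gives $c\le\phi(q)d_L+\frac{15}2(d_S-d_L)$, which suffices because $d_L\le M$ and $\phi(q)\ge9$.

Suppose that $N\ge3$. Then $G\le2\sum_j\delta_j$, so Lemma~\ref{lem:nominal}(c) yields
\[
G+\tfrac{15}2\sum_j\Delta_j\ \le\ \tfrac{15}2\sum_{j\in J}\delta_j+e\ell x .
\]
Each $r\in K$ has $\nu_r\ge u_N^{N-1}x>x/e$. Since $15/(2e)>11/4$, we get $\frac{11}4px\le\frac{15}2\sum_{r\in K}\nu_r$. Adding these two inequalities and applying Lemma~\ref{lem:nominal}(a), we obtain
\[
G+\tfrac{11}4px-e\ell x\ \le\ \tfrac{15}2\Big(\sum_{j\in J}d_j+\sum_{r\in K}x_r\Big)\ \le\ \tfrac{15}2P .
\]

Suppose that $N=2$ and $p=0$. If $m=2$, then $G=0$ and~\eqref{eq:charge} is trivial. Otherwise, the same argument handles the regular successes, with Lemma~\ref{lem:nominal}(a) applied just before $j^*$ and $K=\emptyset$. The success $j^*$ adds at most $2d_{j^*}$ to $G$. If $j^*\notin S$, this is at most $ex$. If $j^*\in S$, it is covered by the term of $j^*$ in $\frac{15}2P$. So~\eqref{eq:charge} holds again.

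Finally, suppose that $N=2$ and $p=1$. Then $\ell=q$ and $m\ge3$, and all $m$ targets have been found once $L$ is. By~\eqref{eq:star}, each target outside $S$ has distance at most $y_{j^*}\le\frac23y^*\le\frac23M$. The case $q=0$ therefore gives
\[
c\le R_m\big(d_S+\tfrac43qM\big)=R_m\big(1+\tfrac43q\big)M+R_m(d_S-M).
\]
Now $R_m<15/2$ and $R_m(1+\frac43q)\le9+2e(q-1)\le\phi(q)$. This completes the proof.
\end{proof}

\section{Lower bounds and the trade-off}

Fix a strategy and an integer $n$ with $2\le n\le m$, and call $n$ of the rays \emph{free}. As in~\cite{AP}, we neutralize the other rays with nearby targets. Each of them gets a target of weight $2$ at distance $1$, and we set $W=2(m-n)+n$.

On the free rays we will place total weight at most $n+1$. A feasible set then consists of all the nearby targets together with weight at least $n$ from the free rays. The nearby targets add the constant $2(m-n)$ to the optimum. If one free ray holds a \emph{heavy} target, of weight $n$, then $s_I=m-n+1$. If every free ray holds a target of weight $1$, then $s_I=m$.

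Suppose that $\rho_{m-n+1}\le1+2\lambda<\infty$, and run the strategy with the free rays empty. Every free ray is explored arbitrarily far, and by finite excursions only, since otherwise some heavy target would never be found.

We count only the excursions on free rays that reach new ground. Let the $t$-th of them extend the explored depth of its ray from $x_t$ to $y_t$, and let $T_t=y_1+\dots+y_t$. A heavy target just beyond $x_t$ shows that, for some constant $\kappa$ and all large $t$,
\begin{equation}\label{eq:heavy}
T_{t-1}-\kappa\le\lambda x_t .
\end{equation}

\begin{lemma}\label{lem:rigid}
We have $\lambda\ge h(n-1)$. If equality holds, then $T_{t-1}/T_t\to u_n$ and $y_t/T_t\to1/n$, and the counted excursions eventually visit the free rays in cyclic order.
\end{lemma}

\begin{proof}
Take $t$ large and put $\bar T_t=T_t-\kappa$. Let $\Pi_t$ be the product of the $n$ explored depths after excursion $t$, divided by $\bar T_t^{\,n}$. Each free ray is extended again later, so~\eqref{eq:heavy} gives $\Pi_t\ge\lambda^{-n}$. With $z_t=y_t/\bar T_{t-1}$ we have
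\[
\frac{\Pi_t}{\Pi_{t-1}}=\frac{\bar T_{t-1}}{x_t}\cdot\frac{z_t}{(1+z_t)^n}.
\]
The first factor is at most $\lambda$. The function $z/(1+z)^n$ increases up to $z=1/(n-1)$, where it equals $1/h(n-1)$, and then decreases. As $\Pi_t$ is bounded away from $0$, we must have $\lambda\ge h(n-1)$.

If equality holds, then $\Pi_t$ decreases to a positive limit, so both factors tend to their upper bounds. Thus $T_{t-1}/x_t\to h(n-1)$ and $z_t\to1/(n-1)$. The latter gives the two stated limits.

Let $t'$ be the previous counted excursion on the same ray as $t$. Then $x_t=y_{t'}$, so $T_{t-1}/T_{t'}\to h(n-1)/n=u_n^{-(n-1)}$. For each fixed $i$ we have $T_{t-1}/T_{t-i}\to u_n^{-(i-1)}$. Since $T_t$ is increasing, it follows that $t'=t-n$ for all large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The bound for $s<m$ is Lemma~\ref{lem:rigid} with $n=m-s+1$. For $m=2$, the bound on $\rho_2$ follows from Theorem~\ref{thm:tradeoff}, proved below: $f(b)\le9$ forces $b=2$, and $g(2)=3$.

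Let $m\ge3$ and $\rho_{m-2}\le29/2$, and take $n=3$. Rescale lengths so that $T_t=27$. In what follows we omit terms that tend to $0$ as $t\to\infty$; these include the contribution of the nearby targets. By Lemma~\ref{lem:rigid}, the explored depths are $4$, $6$ and $9$, and the next counted excursion extends the first of them.

Place a target of weight $1$ just beyond depth $4$. After finding it and returning, the searcher has travelled at least $54+8=62$. It must go on to extend one of the other two free rays, say to depth $y$. We distinguish two cases.

\emph{It extends the ray of depth $6$.} A heavy target just beyond $9$ on the third ray would give $s_I=m-2$. Hence $62+2y+9\le\frac{29}2\cdot9$, that is, $y\le119/4$. Now place instead two targets of weight $1$, just beyond $y$ and $9$. Let $D\le18+y$ be the optimal cost of visiting these two. The searcher pays at least $62+2y+D$, while the optimum is at most $8+D$. Therefore
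\[
\rho_m\ \ge\ 1+\frac{54+2y}{26+y}=3+\frac2{26+y}\ \ge\ 3+\frac8{223}.
\]

\emph{It extends the ray of depth $9$.} A heavy target just beyond $6$ shows that $62+2y+6\le\frac{29}2\cdot6$, so $y\le19/2$. Place two targets of weight $1$ just beyond $6$ and $y$. The same computation, now with $D\le12+y$, gives $\rho_m\ge3+14/(20+y)>3.4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
\emph{Upper bound.} Use the queue of \Bud{} with a different rule for the planned depth. It starts at $b$, is multiplied by $b$ after each failure, and is unchanged after a success. As before, the last active ray is followed until its target is found. Add imaginary failures of depths $\ldots,b^{-1},1$.

Given $S$, let $L$ be its last target to be found, and consider the moment after the last failure on $L$, of depth $x$. At this moment $U=bx/(b-1)$, and all found targets have distance at most $x$. At most $m-1$ excursions, each of depth at most $b^{m-1}x$, take place before the next visit to $L$. So the competitive ratio is finite.

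If $|S|=m$, note that the preceding failure had depth $x/b$ and was on a different ray. Hence $Z+X-x/2\ge x(b+2)/(2b)$, that is,
\[
U\le(g(b)-1)(Z+X-x/2).
\]
Since $g(b)\ge2$, the argument for $q=0$ in Lemma~\ref{lem:main} gives $\rho_m\le g(b)$.

If $|S|=m-1$, every excursion on a ray of $S$ after this moment is a success. The single ray outside $S$ either has yielded a target at distance at most $x$, or is visited once more, to depth at most $bx$. The cost is thus at most
\[
2\Big(\frac{bx}{b-1}+bx\Big)+2\sum_{r\in S\setminus\{L\}}d_r+d_L\ \le\ f(b)\sum_{r\in S}d_r\ \le\ f(b)\,d_S .
\]

\emph{Lower bound.} Take $n=2$, and write $\rho_{m-1}=1+2\lambda$ and $\rho_m=1+2\mu$. We may assume that $\mu$ is finite, since $\rho_{m-1}\ge9=f(2)$. From each block of consecutive counted excursions on the same ray, keep only the last. Redefine $y_t$ and $T_t$ accordingly, so that the two rays alternate.

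Consider a heavy target just beyond $y_t$, or else two targets of weight $1$ just beyond $y_{t-1}$ and $y_t$. For a suitable constant $\kappa$ and all large $t$, these instances give
\[
T_{t+1}-\kappa\le\lambda y_t,\qquad T_t-\kappa\le\mu\,(2y_{t-1}+y_t).
\]
In terms of $\beta_t=(T_t-\kappa)/(T_{t-1}-\kappa)>1$, and after shifting the index in the first inequality, we obtain
\[
\lambda\ge\frac{\beta_t\,\beta_{t-1}}{\beta_{t-1}-1},\qquad
\frac1\mu\le1+\frac1{\beta_t}\Big(1-\frac2{\beta_{t-1}}\Big).
\]
The first of these shows that $b=\limsup\beta_t$ lies in $(1,\infty)$. Pass to a subsequence on which $\beta_t\to b$. Along it $\beta_{t-1}\le b+o(1)$, so
\[
\lambda\ge\frac{b^2}{b-1},\qquad \frac1\mu\le\frac{(b-1)(b+2)}{b^2}.
\]
In other words, $\rho_{m-1}\ge f(b)$ and $\rho_m\ge g(b)$. The function $f$ decreases up to $b=2$ and then increases, and $g$ does the same around $b=4$. So we may replace $b$ by the nearest point of $[2,4]$, and the minimum of $g$ is $g(4)=25/9$.
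\end{proof}

\section{Conclusion}

The best simultaneous guarantee for weighted ray search is now known for every value of $s_I$. For $m\ge3$ it is
\[
(\rho_1,\ldots,\rho_m)=\Big(\phi(m-1),\ \ldots,\ \phi(1),\ \frac{677}{223}\Big).
\]
The last entry is already forced by three rays, and further rays do not increase it.

Theorem~\ref{thm:tradeoff} describes all achievable pairs $(\rho_{m-1},\rho_m)$ with $\rho_{m-1}$ finite. We have not determined the full set of achievable vectors $(\rho_1,\ldots,\rho_m)$ for $m\ge3$. For example, suppose that $m\ge4$ and that only the overall ratio $\phi(m-1)$ is required. Our results then place the best $\rho_m$ between $25/9$ and $677/223$. The corresponding questions for randomized strategies are also left open.

\end{document}
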